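\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm,booktabs}
\usepackage[numbers]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\mc}{\mathcal}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Hin}{H^{\mathrm{in}}}
\newcommand{\Hout}{H^{\mathrm{out}}}

\title{Unitary Processes between Two Laboratories\\ Are Causal in Any Number of Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantum processes without a predefined causal order can violate causal inequalities. The purification postulate admits only those processes that extend to unitary ones. It is known to forbid violations by two parties who act once each, and to permit them for three parties. The case of two parties who act repeatedly and keep quantum memories has remained open. We settle it for any number of rounds. We show that the unitary processes between two laboratories are exactly the \emph{unitary interleaving circuits}, in which a scheduler decides coherently which laboratory acts next. Hence no purifiable process between two laboratories violates a causal inequality, purifiability is a semidefinite feasibility condition, and every reversibility-preserving map from quantum combs to quantum combs can be implemented with quantum control of causal order. We also treat processes that are not purifiable. For any fixed number of laboratories, an ordinary circuit can simulate any process to constant error with a number of calls to the laboratories' gates and their inverses that is polynomial in the number of rounds and independent of all dimensions.
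\end{abstract}

\section{Introduction}

In the process matrix framework \cite{OCB}, each party receives a quantum system, acts on it, and sends a system out. No order among the parties is assumed. Some processes, such as the quantum switch \cite{switch}, are \emph{quantum circuits with quantum control of causal order} (QC-QCs) \cite{QCQC}. These have a clear implementation and produce only causal correlations \cite{QCQC,PS}. Other processes violate \emph{causal inequalities}, and a central question is which physical principles exclude them.

Ara\'ujo et al.\ \cite{AFNB} proposed one such principle, the \emph{purification postulate}: a physical process should be a part of a unitary one. They observed that a three-party process \cite{BW} satisfies the postulate and still violates a causal inequality, and suggested that this might be impossible with two parties. Barrett, Lorenz and Oreshkov \cite{BLO} and Yokojima et al.\ \cite{YQSM} confirmed this when each party acts \emph{once}. In that case a unitary process is a direct sum of two fixed-order circuits.

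In this paper we consider two parties who act \emph{many times}, as they do in an interactive protocol. This is the multi-round framework of Hoffreumon and Oreshkov \cite{HO}. It also describes the maps from quantum combs to quantum combs, whose physical realizability was questioned by Perinotti \cite{Per}. The one-round theorem does not settle this case. If Alice acts twice and Bob once, there are already three slots, and three slots are enough for a unitary process to be noncausal. Moreover, a memory between Alice's two slots can turn a causally separable process into one that violates a causal inequality \cite{HO}. To our knowledge, it was not known even in this smallest case whether a unitary process can violate one. We make two contributions.

The first is structural. We define \emph{interleaving circuits}, in which a quantum scheduler walks on the grid of pairs (rounds completed by Alice, rounds completed by Bob), and we prove that unitarity leaves no other possibility.

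\begin{theorem*}
For any numbers of rounds, the unitary processes between two laboratories are exactly the unitary interleaving circuits. In particular, no purifiable process between two laboratories violates a causal inequality.
\end{theorem*}

So the threshold for noncausality under the purification postulate is three \emph{laboratories}, however many slots there are. The conclusion cannot be strengthened to a direct sum of fixed orders (Section~\ref{sec:example}).

The second contribution is algorithmic, and does not assume unitarity.

\begin{theorem*}
Every process among $k$ laboratories with $r_1,\dots,r_k$ rounds can be simulated to error $\varepsilon$ by a fixed-order circuit that makes $O(\varepsilon^{-2}\prod_l(2r_l+1))$ controlled calls to the gates of each laboratory and their inverses.
\end{theorem*}

Appendix~\ref{app:previous} compares these results with earlier work and credits the techniques that we use.

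\section{Preliminaries}

All Hilbert spaces are finite-dimensional, and $\mc L(H)$ denotes the operators on $H$. We omit identity tensor factors.

\subsection{Laboratories and Processes}

A \emph{slot} $v$ has an input space $I_v$, which the party receives, and an output space $O_v$, which it sends. For a set $D$ of slots, $I_D$ and $O_D$ are the tensor products over $D$. Without a subscript, $I$ and $O$ are the products over all slots. A \emph{laboratory} is an ordered list of slots $1,\dots,r$. A \emph{strategy} for it is a list of isometries $U_i:I_i\otimes M_{i-1}\to O_i\otimes M_i$, where the $M_i$ are private memories. We identify the strategy with $T=U_r\cdots U_1$. General operations are obtained by measuring or discarding the final memory. The initial memories of different laboratories may be entangled.

Let $P$ and $F$ be a global past and a global future. For $V:P\otimes O\to F\otimes I$ and $T:I\otimes M\to O\otimes M'$, connecting the ports gives
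\[
V*T:=\Tr_I[VT]\ :\ P\otimes M\to F\otimes M'.
\]

\begin{definition}\label{def:process}
An isometry $V:P\otimes O\to F\otimes I$ is a \emph{process} for $k$ given laboratories if $V*(T_1\otimes\dots\otimes T_k)$ is an isometry for all strategies $T_1,\dots,T_k$. It is a \emph{unitary process} if $V$ is unitary.
\end{definition}

By counting dimensions, a process is unitary exactly when it sends unitary strategies to unitaries.

A \emph{process matrix} is a channel $\mc W:\mc L(P\otimes O)\to\mc L(F\otimes I)$, or its Choi operator $W$, obtained from a process by discarding a tensor factor of the future. By Stinespring dilation, these are the multi-round process matrices of \cite{HO}, with a past and a future added. Following \cite{AFNB}, $\mc W$ is \emph{purifiable} if
\[
\mc W(\rho)=\Tr_{F'}\big[V(\rho\otimes\ket0\bra0_{P'})V^\dagger\big]
\]
for a unitary process $V$, for the same laboratories, with past $P\otimes P'$ and future $F\otimes F'$.

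\subsection{Causal Maps and Causal Correlations}

We will need Definition~\ref{def:process} in linear form. For one laboratory, call a linear map $\Phi:\mc L(I_{\le r})\to\mc L(O_{\le r})$ \emph{causal with weight $c\in\mathbb C$} if there are linear maps $\Phi^{(i)}:\mc L(I_{\le i})\to\mc L(O_{\le i})$ with
\[
\Phi^{(r)}=\Phi,\qquad \Phi^{(0)}=c,\qquad \Tr_{O_i}\circ\,\Phi^{(i)}=\Phi^{(i-1)}\circ\Tr_{I_i}\quad(1\le i\le r).
\]
No positivity is required. The completely positive causal maps of weight one are the \emph{combs}. They are exactly the maps $\rho\mapsto\Tr_{M_r}[T\rho T^\dagger]$ given by strategies with trivial initial memory \cite{CDP}.

Given a process $V$, let $\ell$ be the linear map from superoperators $\mc L(I)\to\mc L(O)$ to $\mc L(P)$ determined by
\[
\ell(\rho\mapsto T'\rho T^\dagger)=(V*T)^\dagger(V*T')\qquad\text{for all }T,T':I\to O.
\]

\begin{lemma}[cf.\ \cite{HO}]\label{lem:linear}
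If $\Phi_l$ is causal with weight $c_l$ for each laboratory $l$, then $\ell(\Phi_1\otimes\dots\otimes\Phi_k)=c_1\cdots c_k\,1_P$.
\end{lemma}
\begin{proof}
For combs this follows from Definition~\ref{def:process}. The Choi operators of causal maps form a vector space that is closed under adjoints. It contains a positive definite element, namely that of the completely depolarizing map, so it is spanned by combs. Both sides of the identity are multilinear.
\end{proof}

Now let each slot $v$ receive a setting $x_v$ and produce an outcome $y_v$. A correlation $p(y|x)$ is \emph{causal} \cite{HO} if a classical scheduler can generate it by repeating two steps. First, it picks an unfinished laboratory, with probabilities that depend on the history so far. Then it reads the setting of that laboratory's next slot and draws the outcome, from a distribution that depends on the history and that setting. A \emph{causal inequality} is a linear inequality satisfied by all causal correlations.

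\section{Schedulers and Interleaving Circuits}\label{sec:circuits}

Let Alice have slots $A_1,\dots,A_m$ and Bob have slots $B_1,\dots,B_n$, with $m,n\ge1$. A scheduler must merge these two lists. Its progress is a vertex $z=(i,j)$ of the grid $\{0,\dots,m\}\times\{0,\dots,n\}$, at which the completed slots are
\[
D(z)=\{A_1,\dots,A_i,B_1,\dots,B_j\}.
\]
The edge $(i-1,j)\to(i,j)$ runs $A_i$, and the edge $(i,j-1)\to(i,j)$ runs $B_j$. We write $I_e$ and $O_e$ for the ports of the slot run by edge $e$. The \emph{source} is $(0,0)$, the \emph{sink} is $(m,n)$, and the \emph{level} of $(i,j)$ is $i+j$.

A fixed-order circuit follows one path through the grid, and a classically controlled circuit chooses its path by measurements. We allow the choice to be coherent.

\begin{definition}
An \emph{interleaving circuit} consists of a space $N_e$, possibly zero, for every edge, and an isometry $G_z:\Hin_z\to\Hout_z$ for every vertex. Here
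\[
\Hin_z=\bigoplus_{e\text{ into }z}N_e\otimes O_e,\qquad \Hout_z=\bigoplus_{e\text{ out of }z}N_e\otimes I_e,
\]
except that $\Hin_{(0,0)}=P$ and $\Hout_{(m,n)}=F$. The circuit is \emph{unitary} if every $G_z$ is unitary.
\end{definition}

At vertex $z$ the scheduler applies $G_z$. On the summand of edge $e$, it keeps $N_e$, hands $I_e$ to the laboratory, receives $O_e$, and moves along $e$. Paths that reach the same vertex can interfere. This is a QC-QC in which the set of completed slots always has the form $D(z)$.

To write down the process that the circuit computes, we leave the ports open. Let
\[
K_t=\bigoplus_{z\text{ at level }t}\Hin_z\otimes I_{D(z)}\otimes O_{D(z)^c},
\]
and define $K'_t$ in the same way from $\Hout_z$. For $t<m+n$, both $K'_t$ and $K_{t+1}$ are equal to
\begin{equation}\label{eq:edges}
\bigoplus_{e:z\to z',\ z\text{ at level }t}N_e\otimes I_{D(z')}\otimes O_{D(z)^c}.
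\end{equation}
With $\Gamma_t=\bigoplus_{z\text{ at level }t}G_z\otimes1:K_t\to K'_t$, the circuit \emph{computes}
\[
V=\Gamma_{m+n}\cdots\Gamma_0\ :\ P\otimes O\to F\otimes I.
\]

\section{Equivalence between Interleaving Circuits and Unitary Processes}

Expanding the product above writes $V$ as a sum over paths. Each term uses the slots in one fixed order, so connecting strategies to it amounts to composing maps in that order. Summing over paths again, $V*(T_A\otimes T_B)$ is the evolution of the scheduler described in Section~\ref{sec:circuits}, which is a product of isometries. Thus every interleaving circuit computes a process, and a unitary circuit computes a unitary process. Our main result is the converse.

\begin{theorem}\label{th:main}
Every unitary process between two laboratories is computed by a unitary interleaving circuit.
\end{theorem}

The proof is in Appendix~\ref{app:main}. It attaches to each cell $(i,j)$ of the grid a projection $X_{i,j}$, which can be read as ``$B_j$ comes before $A_i$''. These projections need not commute, but they are monotone in each index. Their differences across edges are therefore projections $E_e$, and these form a unit flow:
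\begin{equation}\label{eq:flow}
\sum_{e\text{ into }z}E_e=\sum_{e\text{ out of }z}E_e,
\end{equation}
where the empty sums at the source and the sink are read as $1$. The gate $G_z$ is the change of basis between the two sides of \eqref{eq:flow}.

Two corollaries, proved in Appendix~\ref{app:cor}, give the consequences for the purification postulate.

\begin{corollary}\label{cor:pur}
For a process matrix $W$ between two laboratories, the following are equivalent.
\begin{enumerate}
\item $W$ is purifiable.
\item $W$ is obtained from an interleaving circuit by discarding part of the future.
\item There are operators $W_e\succeq0$ on $P\otimes I_{D(z')}\otimes O_{D(z)}$, one for each edge $e:z\to z'$, such that at every vertex $z$
\[
\sum_{e\text{ into }z}W_e\otimes1_{O_e}=\sum_{e\text{ out of }z}\Tr_{I_e}W_e.
\]
The left side is read as $1_P$ at the source, and the right side as $\Tr_FW$ at the sink.
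\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:causal}
A purifiable process matrix between two laboratories produces only causal correlations. This holds for all instruments with quantum memory and all joint initial states of the past and the memories.
\end{corollary}

\section{Example}\label{sec:example}

The most direct extension of the one-round theorem would say that $P$ splits into sectors, each with a fixed order. This is false.

Take $m=n=2$ with qubit ports, and let $P$ consist of a control qubit and a target qubit. Apply the quantum switch to $A_1$ and $B_1$, with Bob first when the control is $\ket1$. Apply a Hadamard gate to the control. Then apply the switch to $A_2$ and $B_2$. This is a unitary interleaving circuit whose paths all pass through $(1,1)$.

No initial state makes the order fixed. If the control has weight on both basis states, then each of $A_1,B_1$ can signal to the other. If it is a basis state, then it enters the second switch as $\ket\pm$, and each of $A_2,B_2$ can signal to the other.

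Here $X_{1,1}$ and $X_{2,2}$ project onto control value $1$ at the first and second switch, respectively. They satisfy $X_{1,1}X_{2,2}X_{1,1}=\frac12X_{1,1}$, so they do not commute. Each step of the schedule is described by a projection, although the steps cannot all be measured jointly.

\section{Simulation of General Processes}

Without unitarity Theorem~\ref{th:main} fails, already for one round each \cite{OCB}. A polynomial simulation survives, and it works for any fixed number of laboratories.

In this section every port is the same space $Q$, and a strategy of laboratory $l$ is a list of unitaries $U_{l,1},\dots,U_{l,r_l}$ on $Q\otimes M_l$. Both conditions can be arranged by padding. A \emph{call} to laboratory $l$ is the unitary on $\mathbb C^{2r_l+1}\otimes Q\otimes M_l$ that applies $1$, $U_{l,i}$ or $U_{l,i}^\dagger$ according to the basis state of the first factor.

\begin{theorem}\label{th:sim}
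Let $V$ be any process among $k$ laboratories, let $\varepsilon>0$, and put
\[
\Lambda=\tfrac12\Big(\prod_{l=1}^k(2r_l+1)-1\Big).
\]
There is a fixed-order circuit, depending only on $V$ and $\varepsilon$, that makes $\lceil4\Lambda/\varepsilon^2\rceil$ calls to each laboratory and acts on the memories only through these calls. For all strategies, it implements $V*(T_1\otimes\dots\otimes T_k)$ to within $\varepsilon$ in operator norm.
\end{theorem}

The proof is in Appendix~\ref{app:sim}. In particular, if the $N$ slots of a process can be grouped into $k$ laboratories, then $N$ oracle queries made through the process can be replaced, with bounded error, by $O((2N/k+1)^k)$ ordinary controlled queries to the oracle and its inverse. A superpolynomial query advantage in this model therefore requires $k$ to be unbounded.

For two laboratories, $\Lambda=2mn+m+n$. If the process is also purifiable, running its interleaving circuit gives an exact simulation with $m+n$ calls to each laboratory and no inverses. These bounds count calls only; we do not bound the cost of the other gates.

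\section{Conclusion and Future Research}

For two laboratories, the purification postulate singles out exactly the processes in which a quantum scheduler interleaves the two sequences of operations. It therefore excludes causal inequality violations in every two-party interactive experiment with finitely many rounds and finite-dimensional systems. We leave three questions open.
\begin{enumerate}
\item Does some non-purifiable process between two laboratories need more than $O(m+n)$ calls to simulate?
\item With three or more laboratories, must every unitary process that is not a QC-QC violate a causal inequality?
\item Is Theorem~\ref{th:main} stable under small deviations from unitarity, with bounds independent of the dimensions?
\end{enumerate}

\appendix

\section{Discussion}

\subsection{Maps from Combs to Combs}

Consider a higher-order map that takes an $n$-round comb and returns an $(m+1)$-round comb. Regard the argument as Bob's strategy, and let Alice fill the $m$ gaps of the result. This identifies such maps with process matrices between two laboratories \cite{Per}. By Theorem~\ref{th:main}, the reversibility-preserving ones are unitary interleaving circuits. At each step the circuit chooses coherently between advancing the comb it was given and advancing the comb it is producing.

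\subsection{Partial Orders of Slots}

Suppose that the slots are partially ordered, and that a unitary $V$ is a process for every partition of the slots into chains. If no three slots are pairwise incomparable, Dilworth's theorem gives a partition into at most two chains. Theorem~\ref{th:main} then applies, after adding a slot with trivial ports if there is only one chain.

Conversely, suppose that three slots are pairwise incomparable. Place the noncausal unitary process of \cite{AFNB,BW} on them, and give all other slots trivial ports. The three slots lie in different chains of every partition, so the result is a process for each partition, and it violates a causal inequality. Thus a partial order forces all such unitary processes to be causal if and only if its width is at most two.

\section{Previous Results}\label{app:previous}

\begin{center}
\begin{tabular}{llll}
\toprule
Reference & Laboratories & Rounds & Unitary processes\\
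\midrule
\cite{YQSM} & 1 & any & fixed-order unitary circuits\\
\cite{BLO,YQSM} & 2 & one each & direct sums of two fixed orders\\
This paper & 2 & any & unitary interleaving circuits\\
\cite{AFNB,BW} & 3 & one each & can violate causal inequalities\\
\bottomrule
\end{tabular}
\end{center}

See \cite{review} for a recent survey. Salzger and Vilasini \cite{SV} derive the QC-QC form for any number of parties from a different hypothesis, namely a background spacetime with closed laboratories. We assume no spacetime.

For a single cell $(i,j)$, Lemma~\ref{lem:X} below is essentially the dichotomy of \cite{BLO,YQSM} written with commutators. The new steps are to choose these splittings monotonically across all cells and to assemble them into a circuit. Once the circuit exists, the semidefinite description and the causal model follow the arguments of Wechs et al.\ \cite{QCQC}.

Flows on pairs of positions in two sequential interactions have a classical precedent. Zhang, Farina and Sandholm \cite{ZFS} use them to prove that every linear map between sequence-form strategy polytopes is a mixture of interleaved query protocols, and \eqref{eq:flow} is an operator-valued counterpart of their constraints. Their proof takes entrywise minima, which are not available for operators. An earlier result of a similar kind concerns two-parameter stopping \cite{DTW}.

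The last step in the proof of Theorem~\ref{th:sim} is the catalyst method of Belovs and Yolcu \cite{BY}. Our contribution there is the identity that supplies a small catalyst for every process. For unitary processes, circuit descriptions centered on a single party appear in \cite{GB}. Access to the laboratories' unitary gates matters: with black-box access only to channels, even the switch is expensive to simulate \cite{hard}.

\section{Proof of Theorem~\ref{th:main}}\label{app:main}

Let $V$ be a unitary process between Alice and Bob. We work on $K=P\otimes O$. Output operators act on $K$ directly. An input operator $c\in\mc L(I)$ acts as $V^\dagger cV$. Since $V$ is unitary, this is a unital $*$-representation, and we denote the image of $c$ by $c$ again. For any integer $i$, define two $*$-algebras on $K$:
\begin{align*}
\mc A_i&=\text{the operators on the \emph{inputs} of the slots }A_t\text{ with }t\le i,\\
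\mc A^i&=\text{the operators on the \emph{outputs} of the slots }A_t\text{ with }t\ge i.
\end{align*}
An empty set of slots gives the scalars. Define $\mc B_j$ and $\mc B^j$ in the same way for Bob. Then $\mc A_i$ commutes with $\mc B_j$, and $\mc A^i$ commutes with $\mc B^j$. We first translate Definition~\ref{def:process} into these terms.

\begin{lemma}\label{lem:comm}
Let $1\le i\le m$ and $1\le j\le n$. For all $a\in\mc A_i$, $\alpha\in\mc A^i$, $b\in\mc B_j$ and $\beta\in\mc B^j$,
\[
[a,\alpha]=0,\qquad[b,\beta]=0,\qquad[a,\beta]\,[b,\alpha]=0.
\]
\end{lemma}
\begin{proof}
For $c\in\mc L(I)$ and $o\in\mc L(O)$ we have
\begin{equation}\label{eq:mp}
\ell\big(\rho\mapsto\Tr[c\rho]\,o\big)=\Tr_O[(V^\dagger cV)\,o].
\end{equation}
For rank-one $c$ and $o$ this is the definition of $\ell$, because $V*(\ket\omega\bra\iota)=\bra\iota V\ket\omega$. The general case follows by linearity.

Let $o_A$ and $o_B$ be arbitrary operators on all of Alice's and all of Bob's outputs, respectively. The map $\rho\mapsto\Tr[a\rho]\,[\alpha,o_A]$ is causal for Alice with weight zero. Indeed, it ignores her inputs after round $i$, and it vanishes when her outputs from round $i$ onward are traced out. Likewise, $\rho\mapsto\Tr[b\rho]\,[\beta,o_B]$ is causal for Bob with weight zero. The map $\rho\mapsto\Tr[\rho]\,o_B$ is also causal for Bob.

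Pair Alice's map with each of Bob's two maps. Lemma~\ref{lem:linear} and \eqref{eq:mp} give, with $o=o_A\otimes o_B$,
\[
\Tr_O\big[a\,[\alpha,o]\big]=0,\qquad\Tr_O\big[ab\,[\alpha,[\beta,o]]\big]=0.
\]
The partial trace $\Tr_O$ is cyclic with respect to operators on $O$, so these become
\[
\Tr_O\big[[a,\alpha]\,o\big]=0,\qquad\Tr_O\big[[[ab,\alpha],\beta]\,o\big]=0.
\]
The operators $o$ span $\mc L(O)$. Hence $[a,\alpha]=0$ and $[[ab,\alpha],\beta]=0$, and by symmetry $[b,\beta]=0$. Finally, $\beta$ commutes with both $b$ and $\alpha$, so
\[
0=[[ab,\alpha],\beta]=[a[b,\alpha],\beta]=[a,\beta]\,[b,\alpha].\qedhere
\]
\end{proof}

For $1\le i\le m$ and $1\le j\le n$, let $X_{i,j}$ be the orthogonal projection onto
\[
\sum_{a\in\mc A_i,\ \beta\in\mc B^j}\ran\,[a,\beta].
\]
On the boundary, set $X_{i,j}=1$ if $j=0$ or $i=m+1$, and $X_{i,j}=0$ if $i=0$ or $j=n+1$. The corners $(0,0)$ and $(m+1,n+1)$ are left undefined and are never used.

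\begin{lemma}\label{lem:X}
The projections $X_{i,j}$ have the following properties.
\begin{enumerate}
\item $X_{i,j}$ is nondecreasing in $i$ and nonincreasing in $j$.
\item $X_{i,j}$ commutes with $\mc A_i$, $\mc A^i$, $\mc B_j$ and $\mc B^j$.
\item $[a,\beta](1-X_{i,j})=0$ for all $a\in\mc A_i$ and $\beta\in\mc B^j$.
\item $[b,\alpha]X_{i,j}=0$ for all $b\in\mc B_j$ and $\alpha\in\mc A^i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Property 1 holds because $\mc A_i$ grows with $i$ and $\mc B^j$ shrinks with $j$. On the boundary, Property 2 is trivial, and each of Properties 3 and 4 holds because either the projection factor is zero or one of the two algebras is scalar. So let $(i,j)$ be an interior index.

For $a'\in\mc A_i$ and $\beta'\in\mc B^j$,
\[
a'[a,\beta]=[a'a,\beta]-[a',\beta]a,\qquad\beta'[a,\beta]=[a,\beta'\beta]-[a,\beta']\beta.
\]
Thus $\ran X_{i,j}$ is invariant under $\mc A_i$ and $\mc B^j$. By Lemma~\ref{lem:comm}, every element of $\mc A^i$ or $\mc B_j$ commutes with both $a$ and $\beta$, so it also preserves $\ran X_{i,j}$. All four algebras are closed under adjoints, which gives Property 2.

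The set of commutators $[a,\beta]$ is closed under adjoints, so its common kernel is $\ran(1-X_{i,j})$. This is Property 3. By Lemma~\ref{lem:comm}, the range of every $[b,\alpha]$ lies in that kernel, so $X_{i,j}[b,\alpha]=0$. Taking adjoints gives Property 4.
\end{proof}

Now assign to each edge the difference of the projections on its two sides:
\[
E_e=\begin{cases}X_{i,j}-X_{i,j+1}&\text{if }e:(i-1,j)\to(i,j),\\ X_{i+1,j}-X_{i,j}&\text{if }e:(i,j-1)\to(i,j).\end{cases}
\]
For each vertex, put $\Pi_{(i,j)}=X_{i+1,j}-X_{i,j+1}$. All of these are projections by Property 1, and $\Pi_z=1$ at the source and the sink.

\begin{lemma}\label{lem:E}
Both sides of \eqref{eq:flow} equal $\Pi_z$. Moreover, for each edge $e:z\to z'$, the range of $E_e$ is invariant under $\mc L(I_{D(z')})$ and $\mc L(O_{D(z)^c})$, and these two algebras commute on it.
\end{lemma}
\begin{proof}
Let $z=(i,j)$. If $z$ is not the source, the incoming sum is
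\[
(X_{i,j}-X_{i,j+1})+(X_{i+1,j}-X_{i,j}).
\]
If $z$ is not the sink, the outgoing sum is
\[
(X_{i+1,j}-X_{i+1,j+1})+(X_{i+1,j+1}-X_{i,j+1}).
\]
A bracket that corresponds to a missing edge is zero by the boundary values. Both sums equal $\Pi_z$.

For $e:(i-1,j)\to(i,j)$, the input algebra is generated by $\mc A_i$ and $\mc B_j$, and the output algebra by $\mc A^i$ and $\mc B^{j+1}$. By Property 2, both $X_{i,j}$ and $X_{i,j+1}$ commute with these four algebras. The pairs $(\mc A_i,\mc A^i)$ and $(\mc B_j,\mc B^{j+1})$ commute everywhere, by Lemma~\ref{lem:comm}. The pair $(\mc A_i,\mc B^{j+1})$ commutes on $\ran E_e$ because $E_e\le1-X_{i,j+1}$. The pair $(\mc B_j,\mc A^i)$ does so because $E_e\le X_{i,j}$.

For $e:(i,j-1)\to(i,j)$, the generators are $\mc A_i,\mc B_j$ and $\mc A^{i+1},\mc B^j$. The same argument applies, using $E_e\le1-X_{i,j}$ for the pair $(\mc A_i,\mc B^j)$ and $E_e\le X_{i+1,j}$ for the pair $(\mc B_j,\mc A^{i+1})$.
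\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Projections whose sum is a projection are mutually orthogonal. So each side of \eqref{eq:flow} is an orthogonal decomposition of $\Pi_z$. By induction on the level, the $\Pi_z$ at any one level sum to $1$, so they are mutually orthogonal as well.

Commuting unital $*$-representations of two full matrix algebras act on separate tensor factors. By Lemma~\ref{lem:E}, each edge $e:z\to z'$ therefore has a space $N_e$ and a unitary
\[
J_e:\ran E_e\to N_e\otimes I_{D(z')}\otimes O_{D(z)^c}
\]
under which $\mc L(I_{D(z')})$ and $\mc L(O_{D(z)^c})$ act on their own factors. Taking direct sums over the incoming and the outgoing edges of $z$ gives unitaries
\[
J^{\rm in}_z:\ran\Pi_z\to\Hin_z\otimes I_{D(z)}\otimes O_{D(z)^c},\qquad
J^{\rm out}_z:\ran\Pi_z\to\Hout_z\otimes I_{D(z)}\otimes O_{D(z)^c}.
\]
At the source we take $J_z^{\rm in}=1_{P\otimes O}$, and at the sink we take $J_z^{\rm out}=V$.

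Under both unitaries, $\mc L(I_{D(z)})$ and $\mc L(O_{D(z)^c})$ act on their own factors. Hence $J_z^{\rm out}(J_z^{\rm in})^\dagger$ intertwines the action of the full algebra $\mc L(I_{D(z)}\otimes O_{D(z)^c})$. It is therefore equal to $G_z\otimes1$ for a unitary $G_z:\Hin_z\to\Hout_z$. This defines a unitary interleaving circuit.

Let $J_t^{\rm in}:K\to K_t$ and $J_t^{\rm out}:K\to K_t'$ be the direct sums over the vertices at level $t$, so that $\Gamma_t=J_t^{\rm out}(J_t^{\rm in})^\dagger$. Under the identification \eqref{eq:edges} we have $J_t^{\rm out}=J_{t+1}^{\rm in}$, since both are the direct sum of the same maps $J_e$. The product telescopes:
\[
\Gamma_{m+n}\cdots\Gamma_0=J^{\rm out}_{m+n}(J_0^{\rm in})^\dagger=V.\qedhere
\]
\end{proof}

\section{Proofs of the Corollaries}\label{app:cor}

\begin{proof}[Proof of Corollary~\ref{cor:pur}]
$(1\Rightarrow2)$ Apply Theorem~\ref{th:main} to the unitary extension, and restrict $G_{(0,0)}$ to $P\otimes\ket0$.

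$(2\Rightarrow1)$ We enlarge the spaces until the dimensions balance at every vertex. Let $\varphi_e$ and $\varphi_z$ be the fractions of source-to-sink paths that use $e$ and $z$. These are positive rationals. Let $\delta(z)=\dim O_{D(z)}/\dim I_{D(z)}$. For $e:z\to z'$ and an integer $C$, put
\[
n_e=\frac{C\varphi_e\,\delta(z)}{\dim I_e}=\frac{C\varphi_e\,\delta(z')}{\dim O_e}.
\]
Choose $C$ so that every $n_e$ is an integer at least $\dim N_e$, the dimension of $P$ divides $C$, and $C\delta(m,n)$ is a multiple of the dimension of the circuit's future. Embed each $N_e$ in a space of dimension $n_e$. Enlarge the past and the future to dimensions $C$ and $C\delta(m,n)$ by tensoring with ancillas in state $\ket0$.

Now $\Hin_z$ and $\Hout_z$ both have dimension $C\varphi_z\delta(z)$, so each $G_z$ extends to a unitary. When the past ancilla is $\ket0$, the evolution stays in the original subspaces. The new circuit thus computes a unitary extension of $W$.

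$(2\Rightarrow3)$ For $e:z\to z'$, summing over the paths from the source that end with $e$ gives a map $P\otimes O_{D(z)}\to N_e\otimes I_{D(z')}$. Let $w_e$ be its Choi vector, and let $W_e=\Tr_{N_e}\ket{w_e}\bra{w_e}$. Write $\omega_H$ for the Choi vector of the identity on $H$. Then
\begin{equation}\label{eq:choi}
G_z\Big(\bigoplus_{e\text{ into }z}w_e\otimes\omega_{O_e}\Big)=\bigoplus_{e\text{ out of }z}w_e.
\end{equation}
At the source, the vector in parentheses is $\omega_P$. At the sink, the right side is the Choi vector of the whole circuit. Since $G_z$ is an isometry, the two vectors have the same marginal on $P\otimes I_{D(z)}\otimes O_{D(z)}$. This is the stated equation.

$(3\Rightarrow2)$ Purify each $W_e$ to a vector $w_e$ using a space $N_e$, and purify $W$ using a space $F'$. At each vertex, the two vectors in \eqref{eq:choi} purify the same operator, so a partial isometry $G_z$ relates them. Going through the vertices level by level, extend $G_z$ to an isometry, enlarging an outgoing $N_e$ (or $F'$ at the sink) if necessary. By induction on the level, the resulting circuit has Choi vectors $w_e$. Discarding $F'$ gives $W$.
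\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:causal}]
By Corollary~\ref{cor:pur}, we may assume that the process is an interleaving circuit. Purify the initial state. By keeping Kraus indices in memory, we may assume that slot $v$ applies a single operator $U_v^{y|x}$ for each setting $x$ and outcome $y$, with $\sum_y(U_v^{y|x})^\dagger U_v^{y|x}=1$.

Let $h$ list the settings and outcomes of the slots in $D(z)$, and let $\psi_z(h)$ be the unnormalized state arriving at $z$. Let $\chi_e(h)$ be the component of $G_z\psi_z(h)$ on an outgoing edge $e$, which runs slot $v$. Then, for every setting $x$,
\[
\|\psi_z(h)\|^2=\sum_{e\text{ out of }z}\|\chi_e(h)\|^2,\qquad
\|\chi_e(h)\|^2=\sum_y\|U_v^{y|x}\chi_e(h)\|^2.
\]
So a classical scheduler at $(z,h)$ can pick $e$ with probability $\|\chi_e(h)\|^2/\|\psi_z(h)\|^2$. It can then read $x$ and draw $y$ with probability $\|U_v^{y|x}\chi_e(h)\|^2/\|\chi_e(h)\|^2$.

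The state arriving at a vertex is the orthogonal direct sum of the vectors $U_v^{y|x}\chi_e$ over its incoming edges. By induction, the classical scheduler therefore reaches $z$ with the outcomes in $h$ with probability $\|\psi_z(h)\|^2$. At the sink, this is the quantum correlation.
\end{proof}

\section{Proof of Theorem~\ref{th:sim}}\label{app:sim}

We consider strategies that stop early. For a laboratory with gates $U_1,\dots,U_r$, a \emph{mark} is either $\infty$ or a pair $(i,b)$ with $1\le i\le r$ and $b\in\{0,1\}$.
\begin{itemize}
\item Mark $\infty$ has sign $+1$ and denotes the original strategy.
\item Mark $(i,b)$ has sign $(-1)^b$. The laboratory plays normally before round $i$. In round $i$ it applies $U_i^b$ to its input and memory. It stores the resulting port, and all later inputs, in an extra register. It outputs $\ket0$ from round $i$ onward.
\end{itemize}
For a tuple $s$ of marks, one per laboratory, let $\sgn(s)$ be the product of the signs, and let $R_s$ be the product of the extra registers. Write $M=\bigotimes_lM_l$. Connecting the stopped strategies to $V$ gives an isometry
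\[
\psi_s:P\otimes M\to F\otimes R_s\otimes M.
\]

\begin{lemma}\label{lem:ie}
Let $\psi_s$ and $\psi'_s$ come from two profiles of strategies, with memories $M$ and $M'$. For every linear map $Z:M'\to M$,
\[
\sum_s\sgn(s)\,\psi_s^\dagger Z\psi'_s=1_P\otimes Z.
\]
\end{lemma}
\begin{proof}
By linearity, it suffices to take $Z=\bigotimes_lZ_l$ and to compare matrix elements between product vectors $\bigotimes_l\mu_l$ and $\bigotimes_l\mu'_l$. Fix one laboratory and drop its index. Define $\Theta^{(i)}:\mc L(I_{\le i})\to\mc L(O_{\le i})$ by
\[
\Theta^{(i)}(\rho)=\Tr_M\big[Z\,U'_i\cdots U'_1\,(\rho\otimes\ket{\mu'}\bra\mu)\,U_1^\dagger\cdots U_i^\dagger\big],
\]
so that $\Theta^{(0)}=\bra\mu Z\ket{\mu'}$. For $0\le t\le r$, set
\[
\Psi^{(t)}=\Theta^{(t)}+\sum_{i=1}^t\Big(\big(\Theta^{(i-1)}\circ\Tr_{I_i}-\Tr_{O_i}\circ\,\Theta^{(i)}\big)\circ\Tr_{I_{i+1}\cdots I_t}\Big)\otimes\ket0\bra0_{O_i\cdots O_t}.
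\]
The $2r+1$ terms of $\Psi^{(r)}$ are the signed contributions of the marks $\infty$, $(i,0)$ and $(i,1)$. By the definition of $\ell$, the matrix element of the left side of the lemma is therefore $\ell(\bigotimes_l\Psi_l^{(r_l)})$.

When $O_t$ is traced out of $\Psi^{(t)}$, the two terms containing $\Theta^{(t)}$ cancel. What remains is
\[
\Tr_{O_t}\circ\,\Psi^{(t)}=\Psi^{(t-1)}\circ\Tr_{I_t}.
\]
So $\Psi^{(r)}$ is causal with weight $\bra\mu Z\ket{\mu'}$, and Lemma~\ref{lem:linear} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sim}]
Let $\tau=\psi_{(\infty,\dots,\infty)}$ be the isometry to be simulated. For any other tuple $s$, let $l$ be the first laboratory that stops, say with mark $(i,b)$, and let $\bar s$ be the tuple with this $b$ flipped. Then $\bar s$ has the opposite sign, $R_{\bar s}=R_s$, and
\[
\psi_{\bar s}=U_{l,i}^{1-2b}\,\psi_s,
\]
where the gate acts on the stored port of round $i$ and on $M_l$. The involution $s\mapsto\bar s$ splits these tuples into $\Lambda$ pairs. Let $\mc S$ consist of the positive member of each pair, and put
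\[
\mc C=\bigoplus_{s\in\mc S}F\otimes R_s,\qquad\kappa=\bigoplus_{s\in\mc S}\psi_s:P\otimes M\to\mc C\otimes M.
\]
Then $\kappa^\dagger\kappa=\Lambda\cdot1$. Let $\Omega$ be the unitary on $\mc C\otimes M$ that applies the gate $U_{l,i}^{1-2b}$ on summand $s$. It can be implemented with one call to each laboratory, and $\Omega\kappa=\bigoplus_{s\in\mc S}\psi_{\bar s}$. Lemma~\ref{lem:ie} now reads
\[
Z+(\Omega\kappa)^\dagger Z(\Omega'\kappa')=\tau^\dagger Z\tau'+\kappa^\dagger Z\kappa'.
\]

Take $Z=\ket\mu\bra{\mu'}$. Let the strategy profile, $\mu\in M$ and $\xi\in P\otimes M$ vary. The identity says that the two families of vectors
\[
\bra\mu\big(\xi\oplus\Omega\kappa\xi\big)\in P\oplus\mc C,\qquad\bra\mu\big(\tau\xi\oplus\kappa\xi\big)\in F\oplus\mc C
\]
have the same inner products. With $H=P\oplus F$, there is thus a single unitary $S$ on $H\oplus\mc C$, independent of the strategies, such that
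\begin{equation}\label{eq:cat}
(S\otimes1_M)(\xi\oplus\Omega\kappa\xi)=\tau\xi\oplus\kappa\xi.
\end{equation}

We finish with the method of \cite{BY}. Let $\nu=\lceil4\Lambda/\varepsilon^2\rceil$, and work in $(H^{\oplus\nu}\oplus\mc C)\otimes M$. Spread a unit input $\xi$ uniformly over the $\nu$ summands $H$, so that each holds $\xi/\sqrt\nu$. For $t=1,\dots,\nu$, apply $\Omega$ on $\mc C$, and then apply $S$ on the $t$-th summand $H$ together with $\mc C$. Finally, undo the spreading.

Suppose that $\mc C$ initially held $\kappa\xi/\sqrt\nu$. By \eqref{eq:cat}, step $t$ would turn the $t$-th summand into $\tau\xi/\sqrt\nu$ and restore the contents of $\mc C$. The result would be $\tau\xi\oplus\kappa\xi/\sqrt\nu$. The actual initial state omits this extra vector, whose norm is $\sqrt{\Lambda/\nu}$. All steps are unitary, so the actual result is within $2\sqrt{\Lambda/\nu}\le\varepsilon$ of $\tau\xi$.
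\end{proof}

\end{document}
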